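\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\GRic}{\operatorname{GRic}}
\newcommand{\GS}{\operatorname{GS}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tR}{\widetilde R}
\newcommand{\tH}{\widetilde H}
\newcommand{\ap}{{\alpha'}}

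\title[Heterotic supergravity to all orders]{Generalized Ricci-flat metrics and heterotic supergravity to all orders in $\alpha'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez identified the equations of heterotic supergravity with a generalized Ricci-flat condition, at the price of treating the connection on the tangent bundle as an extra field with its own Yang--Mills equation. We remove that field and that equation to all orders in $\alpha'$. For each $N$ we build from the physical fields a transitive algebroid of finite rank. Its Bianchi identity and Ricci-flat condition modulo $\ap^{N+1}$ are equivalent to one explicit fourth-order system, the same for every $N$. This gives a rigorous, finite-dimensional version of the generalized Bergshoeff--de Roo identification and sums its corrections in closed form. For real $\alpha'$ the system is variational, and in Riemannian signature it follows from supersymmetry and its Bianchi identity, with no instanton condition. We also show that the rank must grow with $N$.
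\end{abstract}

\maketitle

\section{Introduction}

Transitive Courant algebroids were applied to the field equations of heterotic supergravity by Garcia-Fernandez in \cite{GF}. The bosonic fields of this theory are a metric $g$, a three-form $H$, a dilaton $\phi$ and a gauge connection $A$. They are tied by the Bianchi identity
$$
dH=\ap(\tr R\wedge R-\tr F_A\wedge F_A),
$$
where $R$ is the curvature of a connection $\nabla^T$ on the tangent bundle. This identity defines a Courant algebroid, and by \cite[Theorem 5.4]{GF} the equations of motion say that a generalized metric on it is Ricci-flat. The dependence on the generalized connection and the equation for the dilaton were clarified afterwards \cite{GF2,SV,SGLS}. In these results $\nabla^T$ is a further field, subject to a Yang--Mills equation. In the physical theory it is not an independent field. It is the Hull connection \cite{Hull}, which satisfies that equation only to leading order in $\ap$ (cf.\ \cite[Remark 5.2]{GF}).

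The extra field was eliminated to first order in \cite{BMN,CMTW}, using a lemma of Bergshoeff and de Roo \cite{BR}. For higher orders, Baron, Lescano and Marqu\'es \cite{BLM} proposed to identify the gauge algebra $\mathfrak g$ with $\mathfrak{so}(\RR^n\oplus\mathfrak g)$. This \emph{generalized Bergshoeff--de Roo identification} requires an infinite-dimensional $\mathfrak g$ and a regularization of divergent traces. Its authors left a rigorous treatment open, and doubted that finite extensions could reach higher orders; see also \cite[\S 1]{GH}. The prescription yields an implicit infinite series of corrections, which has been worked out at order $\ap^2$ (see \cite{BP}) and at order $\ap^3$ \cite{Boot}.

In this work we extend the theorem of \cite{GF} to all orders without the extra field, and we find the resulting equations in closed form. Put
$$
\Sigma=\Ric^g+2\nabla^gd\phi-\tfrac14H\circ H,\qquad\Omega=dH,\qquad\nabla^\pm=\nabla^g\pm\tfrac12g^{-1}H.
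$$
With the sign conventions of \cite{GF} the Hull connection is $\nabla^+$. The equations are
\begin{equation}\label{eq:het}
\begin{split}
\Sigma&=-\ap\big(\tr F_A\circ F_A+\tR\circ\tR+\Delta\Sigma-2\,\Sigma\circ\Sigma-\tfrac1{12}\Omega\circ\Omega\big),\\
\Omega&=\ap\big(\tr R^+\wedge R^+-\tr F_A\wedge F_A-d\delta\Omega\big),\\
\delta H&=0,\qquad\ap\,\delta F_A=0 .
\end{split}
\end{equation}
Here $\tR=R^+-\frac12\Omega$, while $\delta$ and $\Delta$ are the divergence and the Laplacian of $\nabla^-$ for the measure $e^{-2\phi}\operatorname{Vol}_g$ (see Section \ref{sec:prelim}). Modulo $\ap^2$ these are the usual equations for the Hull connection.

The construction starts in Section \ref{sec:prolong}. A generalized metric induces a connection on $V=T\oplus\ad P$, known from \cite{GF} and from the theory of coupled instantons \cite{SGLS}. We let it gauge the algebra $\ad P\ltimes\Lambda^2V$, endowed with a \emph{difference} of two trace forms. The subtraction takes the place of the regularization in \cite{BLM}. Our key observation, Proposition \ref{prop:closure}, is that on solutions the stress tensor and the Pontryagin form of the new connection depend only on $(g,H,\phi)$, through fixed expressions.

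In Section \ref{sec:tower} we iterate this step, following the idea of \cite{BLM}, and obtain algebroids $E_N$ of finite rank. The main result is Theorem \ref{th:main} in Section \ref{sec:sugra}: for every $N$, in any dimension $n\geqslant3$ and any signature,
$$
E_N\text{ is Courant and }\GRic=0\pmod{\ap^{N+1}}
\quad\Longleftrightarrow\quad
\eqref{eq:het}\text{ holds}\pmod{\ap^{N+1}}.
$$

The rest of Section \ref{sec:sugra} treats \eqref{eq:het} as an exact system, for real $\ap$. Theorem \ref{th:action} derives it from an action with one auxiliary three-form. Theorem \ref{th:susy} shows that, in Riemannian signature, the Killing spinor equations and the second line of \eqref{eq:het} imply all the other equations. For the uncorrected system this needs $\nabla^T$ to be an instanton \cite{Ivanov}, and for $SU(3)$-structures with a smooth limit $\ap\to0$ it was known through order $\ap^2$ without that condition \cite{MP}. Finally, one would like a single algebroid of finite rank to serve for all $N$. Theorem \ref{th:rank} shows that this is impossible for \eqref{eq:het}, as long as Minkowski space is assigned a flat connection.

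Exact heterotic equations of finite order have appeared before, by superspace methods, in the anomaly-free supergravity of Bonora, Pasti and Tonin \cite{BPT}. A bosonic Lagrangian for its dual form, linear in $\ap$, was found in \cite{STZ} (see also \cite{CST}). We expect our action to be equivalent to that one after dualization and a change of variables, but we have not checked this. What is new here is the finite-rank tower and the theorem that its Ricci-flat conditions sum to a closed system. We do not claim that \eqref{eq:het} is the full effective theory of the heterotic string: like the prescription of \cite{BLM}, it lacks the terms proportional to $\zeta(3)$.

\section{Skew torsion and the generalized Ricci tensor}\label{sec:prelim}

This section fixes notation, proves two identities for connections with skew torsion, and recalls the formula for the generalized Ricci tensor.

\subsection{Preliminaries: connections with skew torsion}

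Let $M$ be a manifold of dimension $n\geqslant3$ with tangent bundle $T$. Fix a metric $g$ of any signature, a three-form $H$ and a function $\phi$. We identify $T$ with $T^*$, contract repeated indices with $g$, and write $\phi_i=d\phi(e_i)$. For a tensor $u$, the tensors $u_k$ and $u_{kl}$ are obtained by inserting $e_k$ and $e_k,e_l$ in the first slots. We write $u\cdot v$ for the full contraction, without factorials, and
$$
\|u\|^2=u\cdot u,\qquad(u\circ v)_{ij}=u_i\cdot v_j,\qquad u\diamond\psi=u_{il}\,e_i\wedge\psi_l,
$$
the last for a two-tensor $u$ and a form $\psi$. Our conventions for curvature are $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $\Ric_{jk}=R_{ijki}$. The connections $\nabla^\pm_iZ_l=\nabla^g_iZ_l\pm\frac12H_{ikl}Z_k$ have curvatures
$$
R^\pm_{ijkl}=R^g_{ijkl}\pm\tfrac12(\nabla^g_iH_{jkl}-\nabla^g_jH_{ikl})+\tfrac14(H_{iml}H_{jkm}-H_{jml}H_{ikm}).
$$
With $\Omega=dH$ and $\mathfrak S$ the cyclic sum over $i,j,k$, this gives the standard identities
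\begin{align}
\tR_{ijkl}:=R^-_{klij}&=R^+_{ijkl}-\tfrac12\Omega_{ijkl},\label{eq:pair}\\
\mathfrak S\,R^-_{lijk}&=-\nabla^-_lH_{ijk}-\tfrac12\Omega_{lijk},\label{eq:B1}\\
\mathfrak S\,R^-_{ijkl}&=\mathfrak S\,(H_{ijm}H_{mkl}-\nabla^-_iH_{jkl}).\label{eq:B2}
\end{align}

On tensors, $\nabla$ without a superscript acts as $\nabla^-$ on ordinary indices and as $\nabla^+$ on barred indices. It is coupled to the connection of any coefficient bundle, and so is $d$. A bar has no other meaning. Since
\begin{equation}\label{eq:mixed}
\nabla^-_XY-\nabla^+_YX=[X,Y],
\end{equation}
the commutator $[\nabla_i,\nabla_{\bar l}]$ is given by curvature, with no torsion term. We put
$$
\delta u=(\nabla_i-2\phi_i)u_i,\qquad\Delta=\delta\nabla,\qquad\mu=e^{-2\phi}\operatorname{Vol}_g,
$$
so that $-\delta$ is the adjoint of $\nabla$ for $\mu$. Thus $\delta H=-e^{2\phi}d^*(e^{-2\phi}H)$, and for a two-form $(\delta F)_j=(\nabla^g_i-2\phi_i)F_{ij}-\frac12H_{jkl}F_{kl}$. Finally, let
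$$
\rho=\Ric^++2\nabla^+d\phi=\Sigma+\tfrac12\delta H.
$$
Its transpose is $\Ric^-+2\nabla^-d\phi$.

\begin{lemma}\label{lem:W}
Let $\psi$ be a closed form with values in a bundle with curvature $\cF$. Then
$$
\Delta\psi=d\delta\psi+R^+_{\cdot\cdot kl}\wedge\psi_{kl}+\rho\diamond\psi+\cF_l\wedge\psi_l .
$$
\end{lemma}

\begin{proof}
For any bundle-valued form $\chi$, regard $\chi_{\bar l}$ as a form with an extra coefficient in $(T^*,\nabla^+)$. By \eqref{eq:mixed}, Cartan's formula reads
\begin{equation}\label{eq:cartan}
\nabla_{\bar l}\chi=d(\chi_{\bar l})+(d\chi)_{\bar l}.
\end{equation}
If the coefficients of $\chi$ have curvature $\cF'$, it follows that
$$
d(\nabla_{\bar l}\chi)-\nabla_{\bar l}\,d\chi=d^2(\chi_{\bar l})-(d^2\chi)_{\bar l}=R^+_{\cdot\cdot kl}\wedge\chi_k-\cF'_l\wedge\chi .
$$
Take $\chi=\psi_{\bar m}$, for which $d\chi=\nabla_{\bar m}\psi$ and $\cF'=R^++\cF$, and contract $l$ with $m$. This gives the statement for $\phi=0$. The terms in $\phi$ are supplied by $d(\phi_l\psi_l)=(\nabla^+d\phi)\diamond\psi+\phi_l\nabla_l\psi$.
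\end{proof}

For a two-tensor $u$, let $\partial u$ be the exterior derivative of $u_j$, as a one-form with values in $(T^*,\nabla^-)$:
\begin{equation}\label{eq:partial}
(\partial u)_{jkl}=\nabla^g_ku_{jl}-\nabla^g_lu_{jk}-\tfrac12(H_{jkm}u_{ml}-H_{jlm}u_{mk}).
\end{equation}
Reversing the sign of $H$ in \eqref{eq:cartan}, a closed two-form $\psi$ satisfies
\begin{equation}\label{eq:cartan2}
\nabla_i\psi_{\bar k\bar l}=(d(\psi_i))_{kl}.
\end{equation}
Apply this to $\psi=R^-_{\cdot\cdot mj}$ and contract $i$ with $m$. The result is $\nabla_i\tR_{ij\bar k\bar l}=-(\partial\Ric^+)_{jkl}$. Also $\nabla^+_j\phi_l=\nabla^-_l\phi_j$, so that $(\partial\nabla^+d\phi)_{jkl}=\phi_i\tR_{ijkl}$. We have obtained the following form of the lemma of \cite{BR}.

\begin{lemma}\label{lem:BR}
$(\delta\tR)_{j\bar k\bar l}=-(\partial\rho)_{jkl}$.
\end{lemma}

\subsection{Gauge data}

We allow the pairing on the gauge algebra to degenerate, as it does at $\ap=0$.

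\begin{definition}
A \emph{gauge datum} consists of a bundle of Lie algebras $\cG$ of finite rank, an invariant symmetric form $c$ on $\cG$, a connection $\nabla$ preserving both, and $F\in\Omega^2(\cG)$ such that $dF=0$ and the curvature of $\nabla$ is $\ad F$.
\end{definition}

The model is $\cG=\ad P$, for a principal bundle with connection and an invariant form on its Lie algebra. To a gauge datum and $(g,H,\phi)$ we attach
$$
\cB=\Omega-c(F\wedge F),\qquad\cE=\rho-c(F\circ F),\qquad Y=\delta F .
$$
In the model case with $c$ non-degenerate, we recall from \cite[Propositions 2.4, 3.4 and 4.2]{GF} the following facts. When $\cB=0$, the bundle $E=T\oplus\cG\oplus T^*$ is a transitive Courant algebroid, and $g$ defines an admissible metric with $V_+\cong T\oplus\cG$ and $V_-\cong T$. The generalized Ricci tensor of the torsion-free connection $D^\phi$ is
\begin{equation}\label{eq:GRic}
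\GRic(X,Z+t)=\cE(X,Z)-c(Y(X),t),\qquad X,Z\in T,\quad t\in\cG .
\end{equation}
The coupling of $F$ to $H$ is normalized here as in \cite[Proposition 2.9]{SGLS}, where $H$ and $c$ have the opposite signs. (Its Hodge-star expression in \cite{GF} carries an additional factor $\frac12$.) The generalized scalar curvature is \cite[\S 2.4]{SGLS}
$$
s_\phi-\tfrac1{12}\|H\|^2-\tfrac12c(F_{ij},F_{ij}),\qquad s_\phi=s^g+4\nabla^g_i\phi_i-4\|d\phi\|^2,
$$
where $s^g$ is the scalar curvature. When $\cE=0$ it equals
\begin{equation}\label{eq:GS}
\GS:=s_\phi-\tfrac1{12}\|H\|^2-\tfrac12\tr\Sigma .
\end{equation}

We use these formulae for any gauge datum, including data whose coefficients are formal power series in $\ap$. In that case $g$ is assumed non-degenerate at $\ap=0$. We say that $E$ is \emph{Courant modulo $\ap^\nu$} if $\cB\equiv0$ modulo $\ap^\nu$.

\section{The prolongation of a gauge datum}\label{sec:prolong}

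Here we associate a larger gauge datum to a given one, and compute the three quantities through which it enters $\cB$ and $\GRic$.

\subsection{The construction}

Fix $(g,H,\phi)$ and a gauge datum. Let $V=T\oplus\cG$, with the form $\langle\cdot,\cdot\rangle=g\oplus c$. Then $\cG$ acts on $V$ by $0\oplus\ad$, and $\Lambda^2V$ acts by
$$
(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u .
$$
Both actions extend to $\Lambda^2V$ as derivations. The second extension is a Lie bracket, because the axioms are polynomial in $\langle\cdot,\cdot\rangle$ and hold when this form is non-degenerate. We define
$$
\widehat\cG=\cG\ltimes\Lambda^2V,\qquad\tau(x,y)=\tr_\cG(\ad x_0\ad y_0)-\tr_V(xy),
$$
where $x_0$ is the component of $x$ in $\cG$. As a difference of trace forms, $\tau$ is invariant. It is determined by
\begin{equation}\label{eq:tau}
\tau|_{\cG\times\cG}=0,\qquad\tau(x,u\wedge v)=2\langle xu,v\rangle .
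\end{equation}
In particular, the summands $\Lambda^2T$, $T\wedge\cG$ and $\cG\oplus\Lambda^2\cG$ are mutually orthogonal.

The connections $\nabla$ on $\cG$ and $\nabla^+$ on $T$ induce a connection $\nabla'$ on $\widehat\cG$ with curvature $\ad F'$, where $F'_{ij}=F_{ij}+\frac12R^+_{ijkl}\,e_k\wedge e_l$. We shift it by the one-form
$$
\beta_i=e_l\wedge F_{li},\qquad\beta_i(e_k)=-F_{ik},\qquad\beta_i(t)=c(F_{il},t)e_l .
$$

\begin{definition}
The \emph{prolongation} of the gauge datum is $\widehat\cG$, with the form $\tau$, the connection $\nabla'+\ad\beta$, and $\widehat F=F'+d\beta+\frac12[\beta\wedge\beta]$, where $d$ is coupled to $\nabla'$.
\end{definition}

The induced connection on $V$ is the operator $D_{e^-}e^+$ of \cite[\S 3.3]{GF}. Put $C_{ijkl}=c(F_{ij},F_{kl})$, so that
\begin{equation}\label{eq:FF}
c(F\wedge F)_{ijkl}=2(C_{ijkl}+C_{iklj}+C_{iljk}).
\end{equation}
By \eqref{eq:cartan} we have $d\beta=e_l\wedge\nabla_lF$, and directly $[\beta_i,\beta_j]=C_{ikjl}\,e_k\wedge e_l+F_{il}\wedge F_{jl}$. Together with \eqref{eq:pair} and \eqref{eq:FF}, this yields
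\begin{equation}\label{eq:Fhat}
\widehat F_{ij}=F_{ij}+\tfrac12W_{ijkl}\,e_k\wedge e_l+e_l\wedge\nabla_lF_{ij}+F_{il}\wedge F_{jl},\qquad W=\tR+C+\tfrac12\cB .
\end{equation}

\subsection{The Yang--Mills equation}

The next identity shows that the prolongation of a generalized Ricci-flat metric solves the Yang--Mills equation. This extension of the Bergshoeff--de Roo lemma is used in the physics literature \cite{Boot}. We need it with its error terms.

\begin{proposition}\label{prop:YM}
The one-form $\widehat Y=\delta\widehat F$ is given by
\begin{align*}
\widehat Y_j={}&Y_j+Y_l\wedge F_{jl}+e_l\wedge\big(\nabla_lY_j+\cE_{il}F_{ij}+\tfrac12\cB_{ijkl}F_{ik}\big)\\
&+\tfrac12\big(c(Y_j,F_{kl})-(\partial\cE)_{jkl}+\tfrac12(\delta\cB)_{j\bar k\bar l}\big)\,e_k\wedge e_l .
\end{align*}
\end{proposition}

\begin{proof}
We have $\widehat Y_j=(\nabla'_i-2\phi_i)\widehat F_{ij}+[\beta_i,\widehat F_{ij}]$. The component in $\cG$ is $Y_j$. The component in $\Lambda^2\cG$ is
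$$
Y_l\wedge F_{jl}+F_{il}\wedge\nabla_iF_{jl}-F_{il}\wedge\nabla_lF_{ij},
$$
and the last two terms cancel upon exchanging $i$ and $l$.

For the component in $T\wedge\cG$ we compute the coefficient of $e_l\wedge{}$. Commuting derivatives, the first summand of $\widehat Y_j$ contributes
$$
(\nabla_i-2\phi_i)\nabla_{\bar l}F_{ij}=\nabla_lY_j+[F_{il},F_{ij}]+\rho_{il}F_{ij}-\tR_{ijkl}F_{ik}.
$$
The bracket with $\beta_i$ contributes
$$
-[F_{il},F_{ij}]+W_{ijkl}F_{ik}-c(F\circ F)_{il}F_{ij}-C_{iljk}F_{ik}.
$$
Since $C_{ijkl}F_{ik}=C_{iljk}F_{ik}$, the sum is as stated.

The coefficient of $\frac12e_k\wedge e_l$ is
$$
(\delta W)_{j\bar k\bar l}+c(\nabla_kF_{ij},F_{il})-c(\nabla_lF_{ij},F_{ik}).
$$
Here $(\delta C)_{j\bar k\bar l}=c(Y_j,F_{kl})+c(F_{ij},\nabla_iF_{\bar k\bar l})$, while \eqref{eq:cartan2} gives
$$
(\partial\,c(F\circ F))_{jkl}=c(\nabla_kF_{ij},F_{il})-c(\nabla_lF_{ij},F_{ik})+c(F_{ij},\nabla_iF_{\bar k\bar l}).
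$$
We conclude with Lemma \ref{lem:BR}.
\end{proof}

\subsection{The quadratic invariants of the curvature}

Define two tensors which depend only on $(g,H,\phi)$:
$$
\cQ=\tR\circ\tR+\Delta\Sigma-2\,\Sigma\circ\Sigma-\tfrac1{12}\Omega\circ\Omega,\qquad\cP=-\tr R^+\wedge R^++d\delta\Omega .
$$

\begin{proposition}\label{prop:closure}
If $\cB$, $\cE$ and $c(Y,\cdot)$ vanish modulo $\ap^\nu$, then modulo $\ap^\nu$
$$
\tau(\widehat Y,\cdot)\equiv0,\qquad\tau(\widehat F\wedge\widehat F)\equiv\cP,\qquad\tau(\widehat F\circ\widehat F)\equiv\cQ .
$$
\end{proposition}

\begin{proof}
As $c$ is parallel, $c(\nabla Y,\cdot)\equiv0$ as well. If $r\in\cG$ satisfies $c(r,\cdot)\equiv0$, then $\tau(r,\cdot)\equiv0$ and $\tau(u\wedge r,\cdot)\equiv0$ for all $u\in V$, by \eqref{eq:tau} and the invariance of $c$. So the first claim follows from Proposition \ref{prop:YM}.

The form $\beta$ is orthogonal to $F'$ and to $[\beta\wedge\beta]$. The Chern--Simons transgression formula therefore reduces to $\tau(\widehat F\wedge\widehat F)=\tau(F'\wedge F')+d\,\tau(\beta\wedge d\beta)$. Here $\tau(\beta\wedge d\beta)=2c(F_l\wedge\nabla_lF)$, and hence
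\begin{equation}\label{eq:transg}
\tau(\widehat F\wedge\widehat F)=-\tr R^+\wedge R^++d\big(\delta\,c(F\wedge F)-2c(Y\wedge F)\big).
\end{equation}
This proves the second claim.

For the third, note that $c(F\circ F)\equiv\rho\equiv\Sigma$, since $c(F\circ F)$ is symmetric. From \eqref{eq:tau} and \eqref{eq:Fhat},
\begin{align*}
\tau(\widehat F_{im},\widehat F_{jm})\equiv{}&(W\circ W)_{ij}+2c(\nabla_lF_{im},\nabla_lF_{jm})+2C_{iljk}\Sigma_{kl}+2C_{ilmk}C_{jklm}\\
&+2c(F_{im},[F_{jl},F_{ml}])+2c(F_{jm},[F_{il},F_{ml}]).
\end{align*}
Lemma \ref{lem:W} gives
$$
\Delta F_{im}=(dY)_{im}+2[F_{il},F_{ml}]+R^+_{imkl}F_{kl}+\rho_{il}F_{lm}+\rho_{ml}F_{il},
$$
and therefore
\begin{align*}
\Delta\Sigma_{ij}\equiv{}&2c(\nabla_lF_{im},\nabla_lF_{jm})+(R^+\circ C+C\circ R^++2\,\Sigma\circ\Sigma)_{ij}+2C_{iljk}\Sigma_{kl}\\
&+2c(F_{im},[F_{jl},F_{ml}])+2c(F_{jm},[F_{il},F_{ml}]).
\end{align*}
Subtract, and use $W\equiv\tR+C$ and $R^+=\tR+\frac12\Omega$. This leaves
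$$
(\tau(\widehat F\circ\widehat F)-\Delta\Sigma)_{ij}\equiv\big(\tR\circ\tR-2\,\Sigma\circ\Sigma-\tfrac12(C\circ\Omega+\Omega\circ C)+C\circ C\big)_{ij}+2C_{ilmk}C_{jklm}.
$$
By \eqref{eq:FF}, the skew-symmetrization of $C$ in its last three indices is congruent to $\frac16\Omega$, so $C\circ\Omega\equiv\Omega\circ C\equiv\frac16\Omega\circ\Omega$. By \eqref{eq:FF} again, $(C\circ C)_{ij}+2C_{ilmk}C_{jklm}\equiv\frac12(C\circ\Omega)_{ij}$. The coefficient of $\Omega\circ\Omega$ is thus $-\frac16+\frac1{12}=-\frac1{12}$.
\end{proof}

\section{A tower of transitive algebroids}\label{sec:tower}

We now iterate the prolongation. Let $P$ be a principal bundle with compact structure group $K$ and connection $A$. Let $\kappa$ be a positive definite invariant form on the Lie algebra $\mathfrak k$, written $\kappa=-\tr$ in \eqref{eq:het}.

Start from the gauge datum $\cG_0=\ad P$, with $F_0=F_A$ and $c_0=\ap\kappa$. Given $(\cG_N,c_N,F_N)$, let $\cG_{N+1}$ be its prolongation, with $F_{N+1}=\widehat F_N$, but replace the form $\tau_N$ by
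$$
c_{N+1}=\ap(\kappa-\tau_N).
$$
Here $\kappa$ is pulled back by the projections $\cG_{N+1}\to\cG_N\to\dots\to\cG_0$, which preserve brackets, connections and curvatures. Set
$$
E_N=T\oplus\cG_N\oplus T^* .
$$
The underlying vector bundles depend only on $M$ and $P$. All the remaining structure is determined locally by $(g,H,A)$, and is polynomial in $\ap$. No further field is involved. The next lemma places these data in the setting of \cite{GF}.

\begin{lemma}\label{lem:principal}
For real $\ap\neq0$, the form $c_N$ is non-degenerate, and the $N$-th gauge datum comes from a connection on a principal bundle $P_N$. Its Lie algebra is the sum of $\mathfrak k$ and a semisimple algebra.
\end{lemma}

\begin{proof}
Assume this for $N$. Then $V_N=T\oplus\cG_N$ is non-degenerate and $\Lambda^2V_N=\mathfrak{so}(V_N)$. The map $t+w\mapsto(t,\ad t+w)$ is an isomorphism of Lie algebra bundles
$$
\cG_{N+1}\cong\cG_N\oplus\mathfrak{so}(V_N).
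$$
It takes the prolonged connection to the product of the previous one with the induced connection on $V_N$. So we let $P_{N+1}$ be the fibre product of $P_N$ with the orthonormal frame bundle of $V_N$. The form $c_{N+1}$ becomes $\ap\big((\kappa-\mathrm{Kill})\oplus\tr_{V_N}\big)$, where $\mathrm{Kill}$ is the Killing form of $\cG_N$. This is definite on $\mathfrak k$. It is non-degenerate on the other summands, which are semisimple because $n\geqslant3$.
\end{proof}

Now let $(g,H,\phi,A)$ be formal power series in $\ap$. We collect the errors in the equations for $E_N$, and in \eqref{eq:het}, as
\begin{align*}
\mathfrak e_N&=\big(\cE_N,\ \cB_N,\ c_N(Y_N,\cdot)\big),\\
\mathfrak f&=\big(\rho-\ap(\kappa(F_A\circ F_A)-\cQ),\ \ \Omega-\ap(\kappa(F_A\wedge F_A)-\cP),\ \ \ap\kappa(\delta F_A,\cdot)\big).
\end{align*}
The skew part of the first entry of $\mathfrak f$ is $\frac12\delta H$, so $\mathfrak f=0$ is exactly \eqref{eq:het}. We pull back the last entry to $\cG_N$, which does not change its order of vanishing. Substituting Proposition \ref{prop:closure} into the definition of $c_{N+1}$ gives at once the following.

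\begin{proposition}\label{prop:step}
We have $\mathfrak e_0=\mathfrak f+O(\ap)$. If $\mathfrak e_N=O(\ap^\nu)$, then $\mathfrak e_{N+1}=\mathfrak f+O(\ap^{\nu+1})$.
\end{proposition}

\section{Application to supergravity}\label{sec:sugra}

We first deduce the main theorem. We then study \eqref{eq:het} for real $\ap$, and finally show that the growth of the tower cannot be avoided. The physical case is $n=10$ with signature $(1,9)$.

\subsection{The field equations}

\begin{theorem}\label{th:main}
Let $(g,H,\phi,A)$ be formal power series in $\ap$, on a manifold of dimension $n\geqslant3$, with $g$ of any signature. For every $N\geqslant0$ the following are equivalent.
\begin{enumerate}
\item The finite-rank algebroid $E_N$ is Courant modulo $\ap^{N+1}$, and its admissible metric satisfies $\GRic\equiv0$ modulo $\ap^{N+1}$.
\item The fields satisfy \eqref{eq:het} modulo $\ap^{N+1}$.
\end{enumerate}
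In that case the generalized scalar curvature of $E_N$ is congruent to the function $\GS$ in \eqref{eq:GS}.
\end{theorem}

\begin{proof}
By \eqref{eq:GRic}, the two conditions read $\mathfrak e_N=O(\ap^{N+1})$ and $\mathfrak f=O(\ap^{N+1})$. By Proposition \ref{prop:step} and induction on $j$,
\begin{equation}\label{eq:ind}
\mathfrak f=O(\ap^\nu)\quad\Longrightarrow\quad\mathfrak e_j=O(\ap^{\min(\nu,j+1)})\ \text{ for all }j .
\end{equation}
With $\nu=N+1$, this shows that (2) implies (1).

Assume (1). We have $\mathfrak f=O(1)$ trivially, so suppose that $\mathfrak f=O(\ap^\nu)$ for some $\nu\leqslant N$. If $N\geqslant1$, then $\mathfrak e_{N-1}=O(\ap^\nu)$ by \eqref{eq:ind}, and so $\mathfrak f=\mathfrak e_N+O(\ap^{\nu+1})$. For $N=0$ this equality is the first part of Proposition \ref{prop:step}. Hence $\mathfrak f=O(\ap^{\nu+1})$, and (2) follows by induction on $\nu$. The last assertion holds because $\cE_N\equiv0$.
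\end{proof}

Thus the dilaton equation is $\GS=0$ at every order. The Yang--Mills equation for $\nabla^T$ in \cite{GF} has no counterpart in (2): the Yang--Mills equations for all the added connections follow from the equations for the physical fields.

\begin{remark}
The Bianchi identity can be made exact. For $N\geqslant1$, the order $\ap$ term of \eqref{eq:het} shows that $\tr R^+\wedge R^+-\tr F_A\wedge F_A$ is exact. By \eqref{eq:transg}, $\cB_N$ is then exact. So, keeping the gauge datum fixed, a change of $H$ of order $\ap^{N+1}$ makes $\cB_N$ vanish identically without affecting (1).
\end{remark}

\subsection{An action}

Let $\ap\neq0$ be real. Besides $(g,H,\phi,A)$, consider a three-form $\tH$ with
$$
d\tH=\ap(\tr R^+\wedge R^+-\tr F_A\wedge F_A).
$$
Locally $\tH=dB+\ap(CS(\nabla^+)-CS(A))$. Accordingly, we allow the compactly supported variations
$$
\dot{\tH}=db+2\ap\big(\tr\dot\nabla^+\wedge R^+-\tr\dot A\wedge F_A\big),\qquad b\in\Omega^2(M).
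$$
The torsion $H$ of $\nabla^+$ is varied independently. With $\|F_A\|$ computed using $\kappa$, define
\begin{align*}
\mathcal J=\int_M\Big(&s^g+4\|d\phi\|^2-\tfrac1{12}\|\tH\|^2+\tfrac{\ap}2\big(\|R^+\|^2-\|F_A\|^2\big)\\
&+\tfrac1{12}\|H-\tH\|^2-\ap\big(\|\Sigma\|^2+\tfrac1{12}\|\Omega\|^2\big)\Big)\mu .
\end{align*}

\begin{theorem}\label{th:action}
The critical points of $\mathcal J$ are exactly the solutions of \eqref{eq:het} with
$$
\tH=H+\ap\delta\Omega,\qquad(1+\ap\Delta)\GS=0 .
$$
\end{theorem}

For formal power series, the last equation is equivalent to $\GS=0$.

\begin{proof}
Write $\simeq$ for equality after integration against $\mu$. The terms containing $\tH$ add up to $\frac1{12}\|H\|^2-\frac16H\cdot\tH$. So the variation $b$ gives $\delta H=0$, which we assume from now on; then $\rho=\Sigma$. For a connection $\theta$ and an invariant form $c$, integration by parts gives
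\begin{equation}\label{eq:varconn}
-\tfrac13H\cdot c(\dot\theta\wedge F)-c(F_{ij},(d\dot\theta)_{ij})\simeq2c(\dot\theta_j,(\delta F)_j).
\end{equation}
For $\theta=A$ this yields $\delta F_A=0$.

Next we vary $g$ and $H$, keeping $\mu$ fixed, and put $h=\dot g$. The skew part of $\dot\nabla^+$ is $\frac12(\partial h+\dot H)$. Let
$$
X_{jkl}=H_{jmp}\Omega_{mpkl},\qquad Z_{jkl}=(\delta\Omega)_{j\bar k\bar l}=(\delta\Omega)_{jkl}+X_{klj}+X_{ljk}.
$$
By \eqref{eq:varconn} with $c=\ap\tr$, together with \eqref{eq:pair} and Lemma \ref{lem:BR}, the variation of $\nabla^+$ contributes
$$
\ap(\partial h+\dot H)\cdot(\partial\Sigma-\tfrac12Z).
$$

\emph{Variation of $H$.} For $h=0$ the total variation is
$$
\tfrac16\dot H\cdot(H-\tH)+\ap\big(\dot H\cdot\partial\Sigma-2\Sigma\cdot\dot\Sigma-\tfrac12\dot H\cdot Z-\tfrac16\Omega\cdot d\dot H\big).
$$
By \eqref{eq:partial}, $\dot H\cdot\partial\Sigma=-\Sigma\cdot(\dot H\circ H)=2\Sigma\cdot\dot\Sigma$. Furthermore,
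$$
\dot H\cdot Z=\dot H\cdot(\delta\Omega+2X),\qquad\Omega\cdot d\dot H\simeq-\dot H\cdot(4\delta\Omega+6X).
$$
The variation is therefore $\frac16\dot H\cdot(H-\tH+\ap\delta\Omega)$. Its vanishing means $\tH=H+\ap\delta\Omega$, and the constraint on $d\tH$ becomes the second line of \eqref{eq:het}. We assume this too.

\emph{Variation of $g$.} With $\mu$ fixed, $s^g+4\|d\phi\|^2$ contributes $-h\cdot(\Ric^g+2\nabla^gd\phi)$. Put $(hH)_{jkl}=h_{jm}H_{mkl}$. For $\dot H=0$ the total variation is
\begin{equation}\label{eq:varg}
-h\cdot\Sigma+\ap h\cdot\big(\kappa(F_A\circ F_A)-R^+\circ R^++2\,\Sigma\circ\Sigma+\tfrac13\Omega\circ\Omega\big)+\ap(I_1+I_2),
\end{equation}
where
$$
I_1=\partial h\cdot\partial\Sigma-2\Sigma\cdot\dot\Sigma,\qquad I_2=\tfrac12(hH)\cdot\delta\Omega-\tfrac12\partial h\cdot Z .
$$
Since $\dot\phi=\frac14\tr h$, the Palatini identity gives
$$
\dot\Sigma_{ij}=\tfrac12(\nabla^g_l-2\phi_l)(\nabla^g_ih_{jl}+\nabla^g_jh_{il}-\nabla^g_lh_{ij})+\tfrac12h_{kl}H_{ikm}H_{jlm}.
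$$
On the other hand, expanding in terms of $\nabla^g$ and $H$,
$$
\partial h\cdot\partial\Sigma-\nabla h\cdot\nabla\Sigma=\nabla^gh\cdot\nabla^g\Sigma-2\nabla^g_ih_{jl}\nabla^g_l\Sigma_{ij}+h_{kl}\Sigma_{ij}H_{ikm}H_{jlm}\simeq2\Sigma\cdot\dot\Sigma .
$$
Hence $I_1\simeq-h\cdot\Delta\Sigma$.

By \eqref{eq:partial}, $\partial h\cdot\delta\Omega=-(hH)\cdot\delta\Omega$, so $I_2=(hH)\cdot\delta\Omega-(\partial h)_{jkl}X_{klj}$. Integrate the first term by parts. In the second, write $(\partial h)_{jkl}=\nabla_kh_{jl}-\nabla_lh_{jk}-H_{klm}h_{jm}$. The derivatives of $h$ cancel, and by \eqref{eq:B2}
$$
I_2\simeq h_{jm}\big(H_{klm}X_{klj}-\nabla_iH_{klm}\Omega_{ijkl}\big)=h_{jm}R^-_{iklm}\Omega_{ijkl}=h\cdot(\tR\circ\Omega).
$$
Substituting $R^+=\tR+\frac12\Omega$, the expression \eqref{eq:varg} becomes $-h\cdot\big(\Sigma-\ap(\kappa(F_A\circ F_A)-\cQ)\big)$. This gives the first line of \eqref{eq:het}.

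\emph{Variation of $\phi$.} With the other fields fixed, the Euler--Lagrange equation is
$$
s_\phi+\tfrac1{12}\|H\|^2-\tfrac16H\cdot\tH+\tfrac{\ap}2(\|R^+\|^2-\|F_A\|^2)-\ap(\|\Sigma\|^2+\tfrac1{12}\|\Omega\|^2)+2\ap\delta\delta\Sigma=0 .
$$
Contracting \eqref{eq:B1} with $\Omega$ shows that $\|R^+\|^2-\|\tR\|^2=\frac1{12}\|\Omega\|^2-\frac13\nabla H\cdot\Omega$. Insert this, the formula for $\tH$, and the trace of the first line of \eqref{eq:het}. The equation becomes
$$
\GS+\ap\delta\xi=0,\qquad\xi_j=2(\delta\Sigma)_j-\tfrac12\nabla_j\tr\Sigma-\tfrac16\Omega_j\cdot H .
$$
The contracted Bianchi identity gives $2\delta(\Ric^g+2\nabla^gd\phi)=ds_\phi$. Since $\delta H=0$, we also have $\delta(H\circ H)_j=\frac16\nabla_j\|H\|^2-\frac13\Omega_j\cdot H$. Therefore $\xi=d\GS$, which completes the proof.
\end{proof}

\begin{remark}
On formal solutions, $\Sigma$ and $\Omega$ are $O(\ap)$ and $H-\tH$ is $O(\ap^2)$. So the second line of $\mathcal J$ starts at order $\ap^3$, with terms of the form of the quartic couplings of \cite{BR}. This is consistent with the computations in \cite{BP,Boot}. The operator $1+\ap\Delta$, which acts on $\Sigma$ in \eqref{eq:het}, matches the tachyonic pole in the rational factor of heterotic tree amplitudes \cite{ACJS}. These comparisons are not used in any proof.
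\end{remark}

\subsection{Supersymmetry}

Let $(M,g)$ be a connected Riemannian spin manifold. Forms act on complex spinors through the Clifford algebra with $e_ie_j+e_je_i=2g_{ij}$. Then vectors are Hermitian and two-forms are skew-Hermitian. The Killing spinor equations are
\begin{equation}\label{eq:KSE}
\nabla^-\eta=0,\qquad(d\phi+\tfrac12H)\eta=0,\qquad F_A\,\eta=0 .
\end{equation}

\begin{theorem}\label{th:susy}
Let $\ap\in\RR$. If \eqref{eq:KSE} holds with $\eta\neq0$, and the second line of \eqref{eq:het} holds, then all of \eqref{eq:het} holds and $\GS=0$.
\end{theorem}

\begin{proof}
For a two-tensor $u$ and a four-form $\omega$, put $L_k(u,\omega)=\omega_k-2u_{lk}e_l$. Call $(u,\omega)$ \emph{adapted} if $L_k(u,\omega)\eta=0$ for all $k$. This condition is linear and $\nabla^-$-parallel. If $(u,0)$ is adapted then $u=0$, because $\eta$ vanishes nowhere.

We begin with the familiar integrability conditions (cf.\ \cite{Ivanov}), which use no Bianchi identity. The two-forms $R^-_{kl}=\tR_{\cdot\cdot kl}$ annihilate $\eta$. By \eqref{eq:B1},
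$$
R^-_{klij}\,e_le_ie_j=2\Ric^-_{kj}e_j-2\nabla_kH-\Omega_k .
$$
Since $\nabla_k(d\phi+\frac12H)$ annihilates $\eta$, the pair $(\rho,\Omega)$ is adapted. Put $L_k=L_k(\rho,\Omega)$. Multiplying by $e_k$, we get
\begin{equation}\label{eq:trace}
(2\Omega-\tr\Sigma+\delta H)\eta=0 .
\end{equation}
For any form, $e_k\nabla_k\psi=d\psi+H_l\wedge\psi_l+\nabla_k\psi_k$. Also $H^2=H_l\wedge H_l-\frac16\|H\|^2$. Hence
\begin{align*}
e_k\nabla_kF_A-[d\phi+\tfrac12H,F_A]&=\delta F_A,\\
e_k\nabla_k(d\phi+\tfrac12H)-2(d\phi+\tfrac12H)^2&=\tfrac12\GS-\tfrac14\tr\Sigma+\tfrac12\Omega+\tfrac12\delta H .
\end{align*}
The left-hand sides annihilate $\eta$. The first identity gives $\delta F_A=0$. The second, with \eqref{eq:trace}, gives $(2\GS+\delta H)\eta=0$. So $\GS=0$, and the two-form $x=\delta H$ annihilates $\eta$. Up to a two-form, $x_kL_k$ equals $\|x\|^2-\frac12[x,\Omega]$. Taking the real part of $\langle x_kL_k\eta,\eta\rangle=0$, we obtain $\delta H=0$. Thus $\rho=\Sigma$, and $\Omega\eta=\frac12(\tr\Sigma)\eta$.

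We claim that $(\cQ,\cP)$ is adapted. By Lemma \ref{lem:W} for $\psi=\Omega$, and by \eqref{eq:pair},
$$
(\cQ,\cP)=\big(\tR\circ\tR,\ \tR_{\cdot\cdot kl}\wedge\tR_{\cdot\cdot kl}\big)+(\Delta\Sigma,\Delta\Omega)-(\Sigma',\Omega'),
$$
where
$$
\Sigma'=2\,\Sigma\circ\Sigma+\tfrac1{12}\Omega\circ\Omega,\qquad\Omega'=\Sigma\diamond\Omega+\tfrac14\Omega_{kl}\wedge\Omega_{kl}.
$$
Any two-form $y$ satisfies $L_k(y\circ y,y\wedge y)=2y_ky$. So the first pair is adapted, and so is $(\kappa(F_A\circ F_A),\kappa(F_A\wedge F_A))$. The second pair is adapted because the condition is parallel. For the third, the Clifford relations give
\begin{align*}
\Omega_{kl}L_l&=\Omega_{kl}\wedge\Omega_l-\Omega_{klm}\wedge\Omega_{lm}+\tfrac12(\Omega\circ\Omega)_k-2\Sigma_l\wedge\Omega_{kl},\\
[L_k,\Omega]&=2\Omega_{kl}\wedge\Omega_l+\tfrac13(\Omega\circ\Omega)_k-4\Sigma_{kl}\Omega_l ,
\end{align*}
while $\Omega'_k=\Sigma_{kl}\Omega_l+\Sigma_l\wedge\Omega_{kl}+\frac12\Omega_{klm}\wedge\Omega_{lm}$. Therefore
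$$
L_k(\Sigma',\Omega')=2\Sigma_{kl}L_l-\tfrac12\Omega_{kl}L_l+\tfrac14[L_k,\Omega].
$$
This annihilates $\eta$, since $\Omega\eta$ is a multiple of $\eta$. The claim is proved.

It follows that the pair formed by the first two entries of $\mathfrak f$ is adapted. Its second entry vanishes by hypothesis, and hence so does the first.
\end{proof}

\subsection{The growth of the rank}

We use a family of exact solutions. Let $n\geqslant4$, $\mathfrak k\neq0$ and $M=\RR^2\times\RR^{n-2}$, with coordinates $(u,v,x)$. Let $\cH_N$ be the space of $\mathfrak k$-valued harmonic polynomials in $x$, of degree at most $N$, which vanish at the origin. For $a\in\cH_N$, put
$$
\sigma_a=\sum_{j=1}^N(-2)^{j-1}\ap^j\|\nabla_x^ja\|^2 .
$$
Since $\Delta_x\|\nabla_x^ja\|^2=2\|\nabla_x^{j+1}a\|^2$, we have $(1+\ap\Delta_x)\sigma_a=\ap\|\nabla_xa\|^2$. Using a linear right inverse of $\Delta_x$ on polynomials, choose $U_a$, quadratic in $a$, with $\Delta_xU_a=-2\sigma_a$. Consider the fields
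$$
g_a=2\,du\,dv+U_a\,du^2+dx^2,\qquad A_a=a\,du,\qquad H=0,\qquad\phi=0 .
$$
Then $\delta F_A=0$, $\Sigma=\sigma_a\,du^2$ and $\kappa(F_A\circ F_A)=\|\nabla_xa\|^2du^2$. The other quadratic terms in \eqref{eq:het} vanish, because $du$ is null and parallel. So these fields solve \eqref{eq:het} and $\GS=0$ exactly. For $a=0$ they reduce to Minkowski space.

\begin{theorem}\label{th:rank}
Consider gauge data of rank $r$ on $M$, with coefficients formal in $\ap$, which depend smoothly on $a\in\cH_N$ and have $F=0$ at $a=0$. Suppose that, for these data and $(g_a,0,0)$, we have $\GRic\equiv0$ modulo $\ap^{N+1}$ for all $a$. Then
$$
(n-2)\,r\geqslant\dim\cH_N .
$$
In particular, no bound on $r$ independent of $N$ is possible.
\end{theorem}

\begin{proof}
Evaluate the $uu$-component of $\cE\equiv0$ at the origin, and take the quadratic term of its Taylor expansion at $a=0$. As $F$ vanishes at $a=0$, we obtain
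$$
\sigma_a(0)\equiv\sum_{i=1}^{n-2}c|_{a=0}(\ell_ia,\ell_ia)\pmod{\ap^{N+1}},
$$
where $\ell_i$ is the derivative of $F(\partial_u,\partial_{x_i})|_0$ with respect to $a$. The right-hand side is a quadratic form of rank at most $(n-2)r$ over the field $\RR((\ap))$. In a suitable basis of homogeneous polynomials, the left-hand side has a diagonal matrix $D$ with entries $\pm\ap^j$, where $1\leqslant j\leqslant N$. Any matrix congruent to $D$ modulo $\ap^{N+1}$ has the form $D(\operatorname{Id}+O(\ap))$, and so is invertible over $\RR((\ap))$.
\end{proof}

The data $\cG_N$ satisfy these hypotheses. For $n=10$ the lower bound grows like $N^7$, and $\dim\cH_2=43\dim\mathfrak k$. Hence, when $\dim\mathfrak k=496$, the gauge algebra $\mathfrak k\oplus\mathfrak{sl}(10,\RR)$ of \cite{GF} is already too small at order $\ap^2$.

\begin{remark}
The ranks $r_N$ of our tower satisfy $r_{N+1}=r_N+\binom{n+r_N}2$, and we do not know the optimal rate of growth. Theorem \ref{th:rank} concerns the system \eqref{eq:het}. We have not proved that this is the only completion of the first-order equations that generalized geometry allows. Theorem \ref{th:main} holds order by order, and makes no assertion about the convergence of $\mathfrak e_N$ for a fixed real $\ap$.
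\end{remark}

\end{document}
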